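\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\qgamma}{(\Q,\Gamma)}
\newcommand{\Bcal}{\mathscr B}
\newcommand{\Ecal}{\mathscr E}
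\newcommand{\Ucal}{\mathscr U}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ht}{\widetilde{\mathscr H}}
\newcommand{\Xfrak}{\mathfrak X}
\newcommand{\Lfrak}{\mathfrak L}
\newcommand{\Ufrak}{\mathfrak U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\tropbar}{\overline{trop}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Det}{det}

\title[Toric metrics on abelian varieties via residue fields]{Monge--Amp\`ere measures of toric metrics on abelian varieties via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and Stadl\"oder expressed the Monge--Amp\`ere measure of a toric metric on a subvariety of an abelian variety by real Monge--Amp\`ere measures on the faces of a canonical piecewise linear subset. We give a short proof which uses neither alterations nor Mumford models and which identifies the multiplicities as explicit integers. On faces which are not maximal, the formula needs a hypothesis such as differentiability, as the Tate curve shows. For an arbitrary convex function, we bound the defect on these faces and determine the whole measure as a limit.
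\end{abstract}

\keywords{Berkovich spaces, abelian varieties, canonical measures, tropical skeletons}
\subjclass{Primary 14G40; Secondary 11G10, 14G22}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generic sequences of small points on a subvariety of an abelian variety equidistribute towards canonical measures. At a non-archimedean place, these are the measures on Berkovich spaces constructed by Chambert-Loir \cite{CL06}. For discrete valuations, Gubler \cite{Gub07,Gub10} showed that they are finite sums of Lebesgue measures on polytopes. Through the work of Yamaki, this description entered the proof of the geometric Bogomolov conjecture by Xie and Yuan \cite{XY22}. Gubler and Stadl\"oder \cite{GS23} extended it to all valuations of rank one and to toric metrics, and their extension has since been applied to uniform height gaps \cite{LLY26}. Their proof passes to a polystable alteration of the subvariety. We give a shorter one which stays on the subvariety itself.

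Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with value group $\Gamma\subset\R$. Let $X$ be a closed subvariety of dimension $d$ of an abelian variety $A$ over $K$. Raynaud's uniformization is a covering $p\colon E^\an\to A^\an$ with kernel $\Lambda$, where $q\colon E\to B$ is an extension of an abelian variety with good reduction by a torus. If $N$ is the cocharacter lattice of the torus, then there are tropicalization maps
$$\trop\colon E^\an\longrightarrow N_\R,\qquad \tropbar\colon A^\an\longrightarrow N_\R/\Lambda,$$
and the first identifies $\Lambda$ with a lattice in $N_\R$.

For a rigidified ample line bundle $L$ on $A$, we have $p^*L=q^*H$ with $H$ ample on $B$. The canonical metrics are related by $p^*\metr_L=e^{-f_L\circ\trop}q^*\metr_H$ for a quadratic polynomial $f_L$. A function $f\colon N_\R\to\R$ satisfies the \emph{cocycle rule} if $f-f_L$ is $\Lambda$-periodic. It then defines a \emph{toric metric} $\metr_f$ on $L$ by $p^*\metr_f=e^{-f\circ\trop}q^*\metr_H$. For convex $f$, this metric is semipositive and we put
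$$\mu_f\coloneqq c_1(L|_X,\metr_f)^{\wedge d}.$$
The support $S_X$ of the canonical measure $\mu_{f_L}$ is the \emph{canonical subset} of $\Xan$.

\begin{thm}\label{thm:subset}
The set $S_X$ is independent of $L$ and is a $\qgamma$-skeleton in the sense of Ducros. The map $\tropbar\colon S_X\to\tropbar(\Xan)$ is piecewise $\qgamma$-linear and surjective, with finite fibers.
\end{thm}

If $\tropbar$ is affine and injective on a polytope $\sigma\subset S_X$, then we may view $\sigma$ as a polytope in $N_\R$. We write $\MA_\sigma(f)$ for the real Monge--Amp\`ere measure of the restriction of $f$ to its affine span. The main result is the following.

\begin{thm}\label{thm:main}
The set $S_X$ has a finite polytopal $\qgamma$-decomposition $\Sigma$, independent of $L$, with $\tropbar$ affine and injective on each face, and for every ample $L$ there are integers $m_\sigma\geq0$ $(\sigma\in\Sigma)$ with the following properties. Let $f$ be any convex function satisfying the cocycle rule, let $\sigma\in\Sigma$ and let $\Omega\subset\relint(\sigma)$ be a Borel set.
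\begin{enumerate}
\item If $\sigma$ is maximal in $\Sigma$, or if $f$ is differentiable at the points of $\Omega$, then
\begin{equation}\label{eq:main}
\mu_f(\Omega)=m_\sigma\MA_\sigma(f)(\Omega).
\end{equation}
\item In all cases,
$$0\leq\mu_f(\Omega)-m_\sigma\MA_\sigma(f)(\Omega)\leq\sum_{\tau\in\Sigma,\ \tau\supsetneq\sigma}m_\tau\MA_\tau(f)(\Omega).$$
\item If $f_j\to f$ are the mollifications from \ref{art:cocycle}, then $\mu_f$ is the weak limit of the measures $\sum_{\tau\in\Sigma}m_\tau\MA_\tau(f_j)|_{\relint(\tau)}$.
\end{enumerate}
\end{thm}

These relations extend from Borel sets to the completed measures. The multiplicities are explicit. All points of $\relint(\sigma)$ reduce to the generic point of one subvariety $Z_\sigma$ of the reduction of $B$. We have $m_\sigma=0$ unless $\dim\sigma+\dim Z_\sigma=d$, and then
\begin{equation}\label{eq:mult}
m_\sigma=\binom{d}{\dim\sigma}\,w_\sigma\deg_H(Z_\sigma),
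\end{equation}
where the integer $w_\sigma\geq1$ is defined by residue field extensions and is independent of $L$.

\begin{cor}\label{cor:canonical}
Fix a Lebesgue measure $\lambda_\sigma$ on each $\sigma\in\Sigma$. For every ample $L$, the canonical measure is $\sum_\sigma r_\sigma\lambda_\sigma$ with real $r_\sigma\geq0$, and $r_\sigma>0$ if $\sigma$ is maximal.
\end{cor}

Theorem \ref{thm:subset} and Corollary \ref{cor:canonical} are the results of \cite{GS23} without change. Theorem \ref{thm:main} is their main theorem \cite[Theorem 1.3]{GS23} with a necessary correction. There, \eqref{eq:main} is asserted for all faces and all convex $f$. \emph{That assertion is false}, already for the Tate curve and for every choice of $\Sigma$, see Example \ref{ex:tate}. The proof of \cite[Theorem 6.2]{GS23} restricts a weak limit to the relative interior of a face, and this set is not open in the skeleton unless the face is maximal. Parts \textit{(ii)} and \textit{(iii)} replace the formula in the cases where it can fail. We impose no additional condition on $K$, $A$, $X$ or $L$.

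Our proof has three steps. First, we approximate $f$ by maxima of affine functions with generic constant terms. Second, the corresponding metrics are locally given by finitely many sections. The mass at a point is therefore the degree of a residue field extension times the degree of a projective variety, and by genericity this variety is a projective bundle over $Z_\sigma$. Third, the degree of the field extension is constant along a face up to a lattice index, because a finite flat map has locally constant degree. This replaces the polystable alterations of \cite{ALPT}, their skeletons and subdivisions, Mumford models, the degree formula \cite[Proposition 5.18]{Gub10} and the descent from the alteration to $X$. Besides Raynaud's uniformization and basic facts about formal models, we use two general theorems, in which neither measures nor abelian varieties occur: the theorem of Ducros on preimages of the skeleton of a torus, whose proof in \cite{Duc12} needs no alterations, and the stability theorem of Grauert and Remmert. No result of \cite{GS23} is used.

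Several ideas come from earlier work. Approximation by piecewise linear functions in general position is the strategy of \cite{Gub07,Gub10,GS23}, and rational approximation with the cocycle rule is \cite[Proposition 8.2.6]{BGJK25}. Our skeleton is a variant of the tropical skeletons of \cite{Duc12,CLD12,GRW17}, and the weights $w_\sigma$ are relative versions of the tropical multiplicities of \cite{ST08,CLD12}. Vilsmeier \cite{Vil21} compared real and non-archimedean Monge--Amp\`ere measures on the top-dimensional faces of polystable skeletons. The closest recent work is that of C.~Lin \cite{Lin26} on subvarieties of toric varieties. It also uses the skeletons of Ducros, but computes the measure by means of $\delta$-forms and the polyhedral Monge--Amp\`ere measures of \cite{BMP26}. Lin observed in that setting that the measure on a lower-dimensional face is not determined by the restriction of the function to the face.

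The paper is organized as follows. Section \ref{sec:prelim} collects background and proves two lemmas valid on any variety. Sections \ref{sec:approx}, \ref{sec:toric} and \ref{sec:skeleton} carry out the three steps above. They are combined in Section \ref{sec:MA}. In Section \ref{sec:canonical}, we deduce the results stated here and give the counterexample.

\section{Notation and preliminaries}\label{sec:prelim}

We write $K^\circ$ for the valuation ring of $K$ and $k$ for its residue field. The group $\Gamma=-\log|K^\times|$ is divisible and dense in $\R$. Varieties are integral, and analytic spaces are those of Berkovich \cite{Ber90}.

\subsection{Convex geometry}\label{sub:convex}
Let $N$ be a free abelian group of rank $n$ with dual $M$. A function $u+c$ on $N_\R$ is \emph{$\qgamma$-affine} if $u\in M_\Q$ and $c\in\Gamma$, and \emph{$(\Z,\Gamma)$-affine} if moreover its slope $u$ is in $M$. This leads to $\qgamma$-polytopes and to piecewise $\qgamma$-linear spaces and maps \cite[\S0]{Duc12}. A compact such space has a finite polytopal decomposition. We can arrange that finitely many given compact piecewise linear subspaces are unions of faces, and that finitely many given piecewise linear functions on them are affine on each face. Points of $N_\Gamma=N\otimes\Gamma$ are called \emph{rational}. They are dense in every $\qgamma$-polytope.

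Let $\sigma\subset N_\R$ be a $\qgamma$-polytope of dimension $r$, with affine span $\A_\sigma$ and direction space $\LL_\sigma$. The image $M_\sigma$ of $M$ in $\LL_\sigma^*$ is a lattice. For $\bu=(u_1,\dots,u_r)\in M^r$, let $\Det_\sigma(\bu)\in\N$ be the absolute value of the determinant of the images of the $u_i$ in $M_\sigma$.

\subsection{Real Monge--Amp\`ere measures}\label{sub:real}
For a convex function $f$ on $N_\R$ and a Borel set $\Omega\subset\A_\sigma$, we put
$$\MA_\sigma(f)(\Omega)\coloneqq r!\,\vol\bigl(\partial(f|_{\A_\sigma})(\Omega)\bigr),$$
where $\partial$ is the subdifferential and $M_\sigma$ has covolume one. For $r=0$, this is the unit mass. We use the following classical facts \cite[Chapter 1]{Gut16}. The set $\partial(f|_{\A_\sigma})(\Omega)$ is Lebesgue measurable, and the slopes which are subgradients of $f|_{\A_\sigma}$ at two different points form a null set. The Radon measure $\MA_\sigma(f)$ varies weakly continuously under uniform convergence of $f$. It is discrete if $f$ is piecewise linear. If $f$ is smooth, then its density in lattice coordinates is $r!$ times the Hessian determinant of $f|_{\A_\sigma}$.

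\subsection{Non-archimedean geometry}
Let $x$ be a point of an analytic space. We denote the residue field of $\Hs(x)$ by $\Ht(x)$. If $h\in\Hs(x)$ and $|h|=|\alpha|$ for some $\alpha\in K^\times$, then $\tilde h\in\Ht(x)^\times$ is the residue class of $h/\alpha$. It is well defined up to $k^\times$.

We call $h_1,\dots,h_l\in\Hs(x)^\times$ \emph{independent} if $|\sum a_Ih^I|=\max|a_Ih^I|$ for all polynomials over $K$. Equivalently, their classes in the graded residue field of $\Hs(x)$ are algebraically independent over the graded residue field of $K$, and transcendence bases of graded fields have the usual properties \cite[\S0]{Duc12}. If all $|h_i|$ lie in $|K^\times|$, then independence just means that the $\tilde h_i$ are algebraically independent over $k$. On a variety of dimension $d$, an independent family has at most $d$ members, and it can have $d$ members only at points over the generic point.

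For a tuple $\varphi$ of invertible analytic functions, let $S(\varphi)$ be the closed set where $\varphi$ is independent. It is the preimage under $\varphi$ of the set of weighted Gauss norms of the torus.

A \emph{$\qgamma$-skeleton} \cite[4.6]{Duc12} is a subset $S$ of an analytic space on which the analytic structure induces a piecewise $\qgamma$-linear structure. In particular, for every strictly analytic domain $V$ and every $h\in\mathscr O(V)^\times$, the subspace $S\cap V$ and the function $-\log|h|$ on it are piecewise $\qgamma$-linear. A skeleton contained in another one is a piecewise linear subspace of it. Being a skeleton can be checked on a finite covering by strictly affinoid domains \cite[Proposition 4.9]{Duc12}; see also \cite{DT24}.

\begin{thm}[{Ducros \cite[Th\'eor\`eme 5.1]{Duc12}}]\label{thm:ducros}
Let $V$ be a strictly affinoid space of dimension at most $d$, and let $\Phi$ be a finite set of $d$-tuples of invertible functions on $V$. Then $\bigcup_{\varphi\in\Phi}S(\varphi)$ is a $\qgamma$-skeleton. Each map $-\log|\varphi|\colon S(\varphi)\to\R^d$ is a piecewise immersion and hence has finite fibers.
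\end{thm}

\begin{lem}\label{lem:degree}
Let $X$ be a variety of dimension $d$, and let $\varphi$ be a $d$-tuple of invertible analytic functions near $x\in\Xan$ which is independent at $x$. Then $x$ has arbitrarily small open neighbourhoods $O$ with the following properties. For all $\theta\in\R^d$ close to $-\log|\varphi(x)|$, the set
$$O_\theta\coloneqq\{y\in O\cap S(\varphi)\mid-\log|\varphi(y)|=\theta\}$$
is finite and non-empty. If moreover $\theta\in\Gamma^d$, then $\sum_{y\in O_\theta}[\Ht(y):k(\tilde\varphi(y))]$ is finite and independent of $\theta$.
\end{lem}

\begin{proof}
The point $x$ lies over the generic point, so $K(X)$ is dense in $\Hs(x)$. Replacing $\varphi_i$ by a function $\varphi_i'$ with $|\varphi_i'/\varphi_i-1|(x)<1$ changes no graded residue class near $x$. We may thus assume that $\varphi$ is a transcendence basis of $K(X)$. It defines a finite flat morphism of degree $D=[K(X):K(\varphi)]$ between dense open subsets of $X$ and $\Gm^d$. The analytification is finite flat and hence a closed map with finite fibers. Separating $x$ from the other points of its fiber, we find arbitrarily small open neighbourhoods $O$ of $x$ which are finite flat, of some degree $\delta\geq1$, over a connected open neighbourhood $O'$ of $\varphi(x)$.

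Let $\eta_\theta$ be the Gauss norm with weight $\theta$. The points $y$ of the fiber over $\eta_\theta$ are the extensions of $\eta_\theta$ to $K(X)$. Let $\delta_y$ be the dimension over $\Hs(\eta_\theta)$ of the corresponding local factor of $K(X)\otimes_{K(\varphi)}\Hs(\eta_\theta)$, so that $\sum_y\delta_y=D$. For $\theta$ close to $-\log|\varphi(x)|$, we have $\eta_\theta\in O'$ and therefore $\sum_{y\in O_\theta}\delta_y=\delta$.

For $\theta\in\Gamma^d$, the residue degree of $y$ over $\eta_\theta$ is $\delta_y'=[\Ht(y):k(\tilde\varphi(y))]\leq\delta_y$, and the ramification index is $1$ as $\Gamma$ is divisible. The stability theorem (\cite[5.3.2]{BGR84}, \cite[Theorem 1.1]{Kuh10}) says that a rational function field over $K$ with a Gauss norm is defectless. Here this means $\sum_y\delta_y'=D$. Hence $\delta_y'=\delta_y$ for all $y$.
\end{proof}

\subsection{Non-archimedean Monge--Amp\`ere measures}\label{sub:nonarch}
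Let $L$ be a line bundle on a projective variety $X$ of dimension $d$. We recall some facts on formal models from \cite[\S2.4]{Ber90}, \cite[\S8.4]{Bos14} and \cite[\S\S2--3]{GM19}. A metric on $L$ comes from a formal model $(\Xfrak,\Lfrak)$ if $L$ has generators of norm $1$ on a finite covering by strictly affinoid domains. After passing to a dominating model, finitely many given compact strictly analytic domains are generic fibers of open subsets of $\Xfrak$, and the special fiber $\Xfrak_s$ is reduced. The sections of $\Lfrak$ on an open subset are then the sections of norm at most $1$ on its generic fiber. For every irreducible component $C$ of $\Xfrak_s$, exactly one point $x_C$ reduces to the generic point of $C$, and $\Ht(x_C)=k(C)$. By definition,
$$c_1(L,\metr)^{\wedge d}=\sum\nolimits_C\deg_\Lfrak(C)\,\delta_{x_C}.$$
A metric is \emph{semipositive} if it is a uniform limit of roots of metrics given by nef models. The measure extends to such metrics by homogeneity of degree $d$ and weak continuity, and its total mass is $\deg_L(X)$, see \cite{CL06}, \cite[\S3]{Gub07} and \cite[\S8]{BE21}.

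The next lemma is an elementary form of the computation of masses by residual line bundles in \cite[\S\S6.8--6.9]{CLD12}.

\begin{lem}\label{lem:mass}
Suppose that every $x\in\Xan$ has a neighbourhood with analytic sections $s_0,\dots,s_m$ of $L$ such that $\max_j\|s_j\|=1$. Then $\metr$ comes from a nef model. Given $x$ and such sections, let $W\subset\PP^m_k$ be the closure of the reduction of $(s_0(x):\dots:s_m(x))$, so that $k(W)\subset\Ht(x)$. The mass of $c_1(L,\metr)^{\wedge d}$ at $x$ is $[\Ht(x):k(W)]\deg(W)$ if $\dim W=d$, and zero otherwise.
\end{lem}

\begin{proof}
For each point, choose a strictly affinoid neighbourhood $U$ carrying such sections, and a finite union $U'$ of strictly affinoid domains which misses the point and satisfies $U\cup U'=\Xan$. By compactness, we can keep finitely many pairs $(U,U')$, including the one for $x$, such that the sets $U'$ have empty intersection. The section $s_j$ has norm $1$ on the strictly affinoid domain of $U$ where all $|s_i/s_j|\leq1$. So the metric has a model $(\Xfrak,\Lfrak)$ with $\Xfrak_s$ reduced, on which all $U,U'$ come from open subsets $\Ufrak,\Ufrak'$. The $s_j$ generate $\Lfrak$ on $\Ufrak$ and define a morphism $\psi\colon\Ufrak_s\to\PP^m_k$.

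If $x_C\notin U'$, then $C$ misses the open set $\Ufrak'$. Hence $C\subset\Ufrak_s$ and $\Lfrak|_C=\psi^*\mathscr O(1)|_C$. Every $C$ admits such a pair, so $\Lfrak$ is nef. For the pair belonging to $x$, the morphism $\psi$ maps the reduction of $x$ to the generic point of $W$. If $x=x_C$, then the formula for the mass is the projection formula for $C\to W$. If $x$ is none of the $x_C$, then the mass is zero and $\dim W<d$.
\end{proof}

\section{Piecewise linear approximation}\label{sec:approx}

This section uses only convex geometry. We fix a lattice $\Lambda$ in $N_\R$ consisting of rational points, and a quadratic polynomial $f_0$ with positive definite Hessian $b$. We assume that $z_\lambda\coloneqq f_0(\,\cdot+\lambda)-f_0$ is $(\Z,\Gamma)$-affine for all $\lambda\in\Lambda$.

\begin{art}\label{art:cocycle}
The lattice acts on functions by $\lambda*h\coloneqq h(\,\cdot+\lambda)-z_\lambda$, preserving their order. Since $\lambda*h-f_0=(h-f_0)(\,\cdot+\lambda)$, a function $f$ is invariant exactly when $f-f_0$ is periodic. This is the \emph{cocycle rule}. A \emph{mollification} of $f$ is its convolution with an even smooth probability density of compact support. This operation fixes affine functions, so it preserves the cocycle rule as well as convexity. If $f$ is convex and satisfies the cocycle rule, then its mollifications converge uniformly to $f$ as the supports shrink to $0$.

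If $\ell$ is $\qgamma$-affine with slope $u$, then $\lambda*\ell$ is $\qgamma$-affine with slope $u-b(\lambda,\cdot)\in u+M$, and $\lambda*\ell\to-\infty$ locally uniformly as $\lambda\to\infty$. For $\qgamma$-affine $\ell_1,\dots,\ell_s$, the maximum
\begin{equation}\label{eq:max}
g=\max\{\lambda*\ell_i\mid1\leq i\leq s,\ \lambda\in\Lambda\}
\end{equation}
is therefore locally finite. It is convex and satisfies the cocycle rule. A member of this family is \emph{active} at $\omega$ if it attains the maximum there.
\end{art}

\begin{definition}
Let $\Sigma$ be a finite set of $\qgamma$-polytopes in $N_\R$. A function \eqref{eq:max} is \emph{generic for $\Sigma$} if, for all $\sigma\in\Sigma$ and $\omega\in\sigma$, the slopes of the members active at $\omega$ have affinely independent images in $\LL_\sigma^*$.
\end{definition}

\begin{prop}\label{prop:approx}
Every convex function $f$ satisfying the cocycle rule is a uniform limit of functions which are generic for $\Sigma$.
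\end{prop}

\begin{proof}
We may assume that $f$ is smooth. Its Hessian is periodic, hence bounded by some $C>0$ for a Euclidean norm. Let $\varepsilon>0$ be so small that $2\sqrt{2C\varepsilon}<|b(\lambda,\cdot)|$ for all $\lambda\in\Lambda\setminus\{0\}$.

As $f-f_0$ is bounded, the convex function $f^*(u)=\sup(u-f)$ is finite on $M_\R$, hence continuous. Given $\omega$, take $u\in M_\Q$ close to $df(\omega)$ and $c\in\Gamma$ slightly below $-f^*(u)$. Then $u+c\leq f$ everywhere and $u+c>f-\varepsilon$ near $\omega$. So there are $\qgamma$-affine $\ell_1,\dots,\ell_s\leq f$ whose maximum exceeds $f-\varepsilon$ on a compact fundamental domain. For all sufficiently small $c_1,\dots,c_s\in\Gamma_{>0}$, we get
$$f-\varepsilon<g\coloneqq\max_{i,\lambda}\,(\lambda*\ell_i-c_i)\leq f.$$
If a member with slope $u$ is active at $\omega$, then for all $\nu\in N_\R$ we have
$$f(\omega)-\varepsilon+\langle u,\nu\rangle\leq f(\omega+\nu)\leq f(\omega)+\langle df(\omega),\nu\rangle+C|\nu|^2/2.$$
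This gives $|u-df(\omega)|\leq\sqrt{2C\varepsilon}$. By the choice of $\varepsilon$, the pairs $(i,\lambda)$ active at a given point have distinct indices $i$.

Only the finitely many pairs for which $\lambda*\ell_i>f-\varepsilon$ somewhere on $\sigma$ can be active on $\sigma\in\Sigma$. Let $J$ be a set of such pairs, with distinct indices $i$, whose slopes are affinely dependent on $\LL_\sigma$. Fix real numbers $t_{i,\lambda}$ with sum zero, not all zero, such that $\sum_Jt_{i,\lambda}\,(\lambda*\ell_i)$ is a constant $\gamma$ on $\sigma$. If all pairs in $J$ are active at a point of $\sigma$, then $\sum_Jt_{i,\lambda}c_i=\gamma$. As the indices are distinct, this equation defines a hyperplane in $\R^s$. By density of $\Gamma$, we can choose $(c_i)$ outside the finitely many hyperplanes so obtained. Then $g$ is generic.
\end{proof}

\section{Toric metrics}\label{sec:toric}

From now on, $X$ is a closed subvariety of dimension $d$ of the abelian variety $A$. The next two paragraphs recall uniformization theory from \cite{BL91}; see also \cite[\S4]{Gub10} and \cite[\S8]{BGJK25}.

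\begin{art}\label{art:raynaud}
The Raynaud extension is the generic fiber of an extension $q\colon\Ecal\to\Bcal$ of a projective abelian scheme over $K^\circ$ by a split torus $T$ with character lattice $M$. We have $q_*\mathscr O_\Ecal=\bigoplus_{u\in M}P_u$ for line bundles $P_u$ which are algebraically trivial on the fibers of $\Bcal$. A \emph{chart} is an affine open subset $\Ucal=\Spec R$ of $\Bcal$ with a trivialization $q^{-1}(\Ucal)=\Spec R[M]$ of the torsor. It provides generators $\chi^u$ of the $P_u$.

Let $\rho\colon E^\an\to\Bcal_s$ be the composition of $q$ with the reduction map. Preimages of closed sets under $\rho$ are open. In any chart containing $\rho(x)$, the tropicalization is given by
$$\langle u,\trop(x)\rangle=-\log|\chi^u(x)|.$$
The homomorphism $p\colon E^\an\to A^\an=E^\an/\Lambda$ is a local isomorphism, and $\trop$ identifies $\Lambda\subset E(K)$ with a lattice in $N_\R$ consisting of rational points. We put $Y\coloneqq p^{-1}(\Xan)$. For $x\in Y$, let $Z_x$ be the closure of $\rho(x)$ and let $e(x)\coloneqq\dim Z_x$. Note that $k(Z_x)\subset\Ht(x)$, so $e(x)\leq d$.
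\end{art}

\begin{art}
For a rigidified ample line bundle $L$ on $A$, there is a relatively ample line bundle $H$ on $\Bcal$ such that $p^*L=q^*H$ as cubical line bundles on $E^\an$. The metric $\metr_H$ is the one given by this model. The function $f_L$ defined by $p^*\metr_L=e^{-f_L\circ\trop}q^*\metr_H$ is a quadratic polynomial with positive definite Hessian, and $f_L(\,\cdot+\lambda)-f_L$ is $(\Z,\Gamma)$-affine for $\lambda\in\Lambda$. Thus Section \ref{sec:approx} applies with $f_0=f_L$.
\end{art}

\begin{art}\label{art:scaling}
Let $g$ be of the form \eqref{eq:max}. After replacing $(L,H,g)$ by $(L^{\otimes m},H^{\otimes m},mg)$ for a suitable $m\geq3$, all slopes lie in $M$ and, by Lefschetz's theorem, all $H\otimes P_u$ are very ample on $\Bcal_s$. Their sections lift from $\Bcal_s$ to $\Bcal$ because their higher cohomology vanishes \cite[\S\S16--17]{Mum70}.

Let $x\in Y$ and let $u_0+c_0,\dots,u_l+c_l$ be the members active at $\trop(x)$. Then $-\log|\chi^{u_0-u_i}(x)|=c_i-c_0\in\Gamma$, so the residue classes $\zeta_i\coloneqq\tilde\chi^{u_0-u_i}(x)$ are defined. We put
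$$F_x\coloneqq k(Z_x)(\zeta_1,\dots,\zeta_l)\subset\Ht(x).$$
\end{art}

\begin{prop}\label{prop:atom}
In the situation of \ref{art:scaling}, the metric $\metr_g$ on $L|_X$ comes from a nef model. The mass of $\mu_g$ at $p(x)$ is zero unless $\trdeg_kF_x=d$. If $\trdeg_kF_x=d=e(x)+l$, then it is
$$\binom dl\deg_H(Z_x)\,[\Ht(x):F_x].$$
\end{prop}

\begin{proof}
Let $(s_{ij})_j$ be sections of $H_i\coloneqq H\otimes P_{-u_i}$ lifting a basis of $H^0(\Bcal_s,H_i)$. We view them as sections of $q^*H=p^*L$. In a chart on which $H$ has a generator $h$, write $s_{ij}=b_{ij}\chi^{-u_i}h$ with $b_{ij}\in R$. Then $\max_j|b_{ij}(y)|=1$ whenever $\rho(y)$ is in the chart. Choosing $\alpha_i\in K$ with $\log|\alpha_i|=c_i$, we obtain on all of $E^\an$
$$\max_j\|\alpha_is_{ij}\|_g=\exp\bigl((u_i+c_i-g)\circ\trop\bigr).$$
Near $x$, the maximum over $i$ is $1$. So Lemma \ref{lem:mass} applies to the sections $\alpha_is_{ij}$. The generic point of $W$ has homogeneous coordinates $b_{ij}(\rho(x))\zeta_i$, where we normalize $\zeta_i$ as the class of $(\alpha_i/\alpha_0)\chi^{u_0-u_i}(x)$. Since $H_0$ is very ample on $\Bcal_s$, the ratios of the coordinates with $i=0$ generate $k(Z_x)$. Hence $k(W)=F_x$.

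It remains to find $\deg(W)$ when $\trdeg_kF_x=d=e+l$ with $e=e(x)$. Then $\zeta_1,\dots,\zeta_l$ are algebraically independent over $k(Z_x)$. So $F_x$ is the function field of the projective bundle $\operatorname{Proj}\operatorname{Sym}(\bigoplus_iH_i|_{Z_x})$, and the generating sections $s_{ij}$ of $\mathscr O(1)$ map this bundle birationally onto $W$. The formula for the Segre classes of a sum of line bundles \cite[\S\S3.1--3.2]{Ful98} gives
$$\deg(W)=\sum_{n_0+\dots+n_l=e}\deg\bigl(c_1(H_0)^{n_0}\cdots c_1(H_l)^{n_l}\cap[Z_x]\bigr).$$
There are $\binom dl$ terms. Each equals $\deg_H(Z_x)$, as the $P_u$ are numerically trivial.
\end{proof}

Together with Proposition \ref{prop:approx}, the case $X=A$ reproves that $\metr_f$ is semipositive for convex $f$ \cite[Proposition 8.3.1]{BGJK25}.

\section{The tropical skeleton and its weights}\label{sec:skeleton}

Nothing in this section depends on $L$.

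\begin{definition}\label{def:frame}
Let $x\in Y$, $e=e(x)$ and $r=d-e$. Choose a chart containing $\rho(x)$, and $a_1,\dots,a_e\in\mathscr O_{\Bcal,\rho(x)}$ lifting a transcendence basis of $k(Z_x)$. We call $\bu\in M^r$ a \emph{frame at $x$} if $(a_1,\dots,a_e,\chi^{u_1},\dots,\chi^{u_r})$ is independent at $x$. Let $S\subset Y$ be the set of points which have a frame, and let $S_j\coloneqq\{x\in S\mid e(x)\geq j\}$.
\end{definition}

The condition says that the graded residue classes of the $\chi^{u_i}$ are algebraically independent over the graded field generated by $k(Z_x)$ and the graded residue field of $K$. It therefore depends neither on the $a_i$ nor on the chart. We have $E(K)=T(K)\,\Ecal(K^\circ)$. Translation by $\Ecal(K^\circ)$ takes charts to charts, and translation by $T(K)$ multiplies each $\chi^u$ by a constant. Hence $S$ and the $S_j$ are $\Lambda$-invariant.

\begin{lem}\label{lem:skeleton}
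The set $p(S_j)$ is a compact $\qgamma$-skeleton of dimension at most $d-j$, on which $\tropbar$ is piecewise $\qgamma$-linear with finite fibers.
\end{lem}

\begin{proof}
Cover $\Bcal$ by finitely many charts $\Ucal=\Spec R$ such that the $K^\circ$-algebra $R$ is generated by units $a_1,\dots,a_m$. This is possible since, for any generator $a$, either $a$ or $a+1$ is invertible near a given point. Cover a fundamental domain of $\Lambda$ by finitely many $\qgamma$-cubes $Q$, each disjoint from its non-trivial $\Lambda$-translates. Then $p$ maps the strictly affinoid domains
$$V=Y\cap\rho^{-1}(\Ucal_s)\cap\trop^{-1}(Q)$$
isomorphically onto domains which cover $\Xan$.

Let $v_1,\dots,v_n$ be a basis of $M$. For $x\in S\cap V$, the transcendence basis in Definition \ref{def:frame} can be taken among the $a_i$ and the frame among the $v_i$. So $S_j\cap V$ is the union of the sets $S(\varphi)\subset V$, where $\varphi$ runs over the $d$-tuples from $a_1,\dots,a_m,\chi^{v_1},\dots,\chi^{v_n}$ containing at least $j$ of the $a_i$. On $V$, we have $-\log|a_i|=0$, and the $-\log|\chi^{v_i}|$ are the coordinates of $\trop$. All claims now follow from Theorem \ref{thm:ducros}.
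\end{proof}

\begin{art}\label{art:sigma}
Choose a finite polytopal $\qgamma$-decomposition $\Sigma$ of $p(S)$ such that all $p(S_j)$ and all $p(S\cap V)$ are unions of faces, with $\trop$ affine on the faces of each $S\cap V$. We lift each $\sigma\in\Sigma$ to one of the domains $V\subset Y$. Having finite fibers, $\trop$ is injective on $\sigma$, and we also identify $\sigma$ with its image in $N_\R$.

The function $e(x)$ has a constant value $e_\sigma$ on $\relint(\sigma)$. If $x,y\in\relint(\sigma)$ and $y$ lies in the open neighbourhood $\rho^{-1}(Z_x)$ of $x$, then $Z_y\subset Z_x$, and equality holds for dimension reasons. By connectedness, $Z_x$ is the same variety $Z_\sigma$ for all $x\in\relint(\sigma)$. Lemma \ref{lem:skeleton} gives
\begin{equation}\label{eq:dim}
\dim\sigma+e_\sigma\leq d.
\end{equation}
We call $\sigma$ \emph{essential} if equality holds. For a rational point $x\in\relint(\sigma)$ and a tuple $\bu=(u_1,\dots,u_r)$ in $M$, we put
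$$\delta(x,\bu)\coloneqq\bigl[\Ht(x):k(Z_\sigma)(\tilde\chi^{u_1}(x),\dots,\tilde\chi^{u_r}(x))\bigr].$$
\end{art}

\begin{prop}\label{prop:weights}
Every maximal face of $\Sigma$ is essential. For every essential face $\sigma$, of dimension $r$, there is an integer $w_\sigma\geq1$ such that
$$\delta(x,\bu)=w_\sigma\Det_\sigma(\bu)$$
for all rational $x\in\relint(\sigma)$ and all $\bu\in M^r$ with $\Det_\sigma(\bu)\neq0$.
\end{prop}

\begin{proof}
Let $\sigma$ be maximal or essential, and put $Z=Z_\sigma$, $e=e_\sigma$ and $r=d-e$. In both cases, $\sigma$ is a maximal face of $p(S_e)$, since this set has dimension at most $r$. Thus $\relint(\sigma)$ is open in $S_e$.

\smallskip
\emph{Step 1. Let $\bu$ be a frame at any point $x\in\relint(\sigma)$. Then $\dim\sigma=r$ and $\Det_\sigma(\bu)\neq0$, and $\delta(y,\bu)$ is finite and constant for rational $y\in\sigma$ near $x$.}

Embed $\Bcal$ in a projective space over $K^\circ$ and choose linear forms $t_0,\dots,t_e$ over $K^\circ$ without common zero on $Z$. They define a finite surjection $Z\to\PP^e_k$, so the functions $a_i=t_i/t_0$ lift a transcendence basis of $k(Z)$. We apply Lemma \ref{lem:degree}, through the local isomorphism $p$, to
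$$\varphi=(a_1,\dots,a_e,\chi^{u_1},\dots,\chi^{u_r}),$$
taking $O$ so small that $O\subset\rho^{-1}(Z)$ and $O\cap S_e\subset\relint(\sigma)$.

Let $\theta=(0,\theta')\in\R^e\times\R^r$ be close to $-\log|\varphi(x)|$ and let $y\in O_\theta$. As $\rho(y)\in Z$, some $t_i$ does not vanish at $\rho(y)$. As all $|a_i(y)|=1$, none of them does. So the $a_i$ are regular at $\rho(y)$ with algebraically independent values, which forces $\rho(y)$ to be the generic point of $Z$. Therefore $\bu$ is a frame at $y$, whence $y\in O\cap S_e\subset\relint(\sigma)$, and $\bu(\trop(y))=\theta'$.

Since the sets $O_\theta$ are non-empty, the image of the affine map $\bu\colon\sigma\to\R^r$ has an interior point. By \eqref{eq:dim}, we get $\dim\sigma=r$ and $\Det_\sigma(\bu)\neq0$. Consequently, $O_\theta$ is a single point $y$, and $y$ runs through a neighbourhood of $x$ in $\sigma$ as $\theta'$ varies. For rational $y$, the sum in Lemma \ref{lem:degree} is $\delta(y,\bu)\,[k(Z):k(\tilde a_1,\dots,\tilde a_e)]$. This proves Step 1, and with it the first claim.

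\smallskip
\emph{Step 2. For rational $x\in\relint(\sigma)$, there is an integer $w(x)\geq1$ such that $\delta(x,\bu)=w(x)\Det_\sigma(\bu)$ whenever $\Det_\sigma(\bu)\neq0$.}

Write $\xi^u=\tilde\chi^u(x)$. By Step 1, the field $\Ht(x)$ is finitely generated of transcendence degree $r$ over $k(Z)$. So the algebraic closure $k'$ of $k(Z)$ in $\Ht(x)$ is finite over $k(Z)$. If $u\in M$ vanishes on $\LL_\sigma$, then $\xi^u\in k'$. Indeed, otherwise $u$ could be exchanged into a frame at $x$, and this frame would have determinant zero, contrary to Step 1.

Let $\bv\in M^r$ lift a basis of $M_\sigma$. Up to a factor in $k'^\times$, each $\xi^u$ is then the Laurent monomial in $\xi^{v_1},\dots,\xi^{v_r}$ whose exponent is the class of $u$ in $M_\sigma$. Since $x$ has a frame, the $\xi^{v_i}$ are algebraically independent over $k'$. If $\Det_\sigma(\bu)\neq0$, then the extensions
$$k(Z)(\xi^{\bu})\subset k'(\xi^{\bu})\subset k'(\xi^{\bv})\subset\Ht(x)$$
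have degrees $[k':k(Z)]$, $\Det_\sigma(\bu)$ and $[\Ht(x):k'(\xi^{\bv})]$. The first and the last are finite and independent of $\bu$. Their product is $w(x)$.

\smallskip
By the two steps, every point of $\relint(\sigma)$, rational or not, has a neighbourhood on whose rational points $w$ is constant. The rational points are dense and $\relint(\sigma)$ is connected, so $w$ is constant.
\end{proof}

\section{Monge--Amp\`ere measures on the skeleton}\label{sec:MA}

We define $m_\sigma$ by \eqref{eq:mult} if $\sigma$ is essential, and $m_\sigma\coloneqq0$ otherwise. As $H$ is ample, $m_\sigma>0$ for essential $\sigma$. To a convex function $f$ satisfying the cocycle rule, we attach the measures
$$\nu_f\coloneqq\sum_{\sigma\in\Sigma}m_\sigma\MA_\sigma(f)|_{\relint(\sigma)},\qquad\overline\nu_f\coloneqq\sum_{\sigma\in\Sigma}m_\sigma\MA_\sigma(f)|_\sigma$$
on $\Xan$.

\begin{prop}\label{prop:generic}
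If $g$ is generic for $\Sigma$, then $\mu_g=\nu_g$.
\end{prop}

\begin{proof}
Replacing $(L,H,g)$ by $(L^{\otimes m},H^{\otimes m},mg)$ multiplies both sides by $m^d$, so we may assume that we are in the situation of \ref{art:scaling}. Both measures are discrete, and we compare their masses at $p(x)$ for $x\in Y$. If $\trdeg_kF_x=d$, then some of the $u_0-u_i$ form a frame at $x$. By Proposition \ref{prop:atom}, both masses therefore vanish unless $x\in S$.

Let now $x\in\relint(\sigma)$ with $\sigma\in\Sigma$. Genericity and \eqref{eq:dim} give
$$\trdeg_kF_x\leq e_\sigma+l\leq e_\sigma+\dim\sigma\leq d.$$
The subdifferential of $g|_{\A_\sigma}$ at $x$ is the $l$-simplex spanned by the images of $u_0,\dots,u_l$. So both masses vanish if $l<\dim\sigma$, and also if $\sigma$ is not essential.

In the remaining case, put $\bu=(u_0-u_1,\dots,u_0-u_l)$. Then $\MA_\sigma(g)(\{x\})=\Det_\sigma(\bu)\neq0$. The point $x$ is rational, being the only point of $\A_\sigma$ where the functions $u_i+c_i$ agree. Proposition \ref{prop:weights} gives $[\Ht(x):F_x]=w_\sigma\Det_\sigma(\bu)$. In particular, $\trdeg_kF_x=d$, and Proposition \ref{prop:atom} yields
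\[\mu_g(\{p(x)\})=\binom dl\deg_H(Z_\sigma)\,w_\sigma\Det_\sigma(\bu)=m_\sigma\MA_\sigma(g)(\{x\}).\qedhere\]
\end{proof}

\begin{thm}\label{thm:bounds}
For every convex $f$ satisfying the cocycle rule, we have $\nu_f\leq\mu_f\leq\overline\nu_f$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:approx}, there are generic $g_j$ converging uniformly to $f$. Then $\nu_{g_j}=\mu_{g_j}\to\mu_f$ weakly on $\Xan$, and $\MA_\sigma(g_j)\to\MA_\sigma(f)$ weakly on $\A_\sigma$. Let $\phi\geq0$ be continuous on $\Xan$. The extensions by zero of $\phi|_{\relint(\sigma)}$ and of $\phi|_\sigma$ to $\A_\sigma$ have compact support. The first is lower and the second is upper semicontinuous. Hence
\begin{align*}
\int_{\relint(\sigma)}\phi\,d\MA_\sigma(f)&\leq\liminf_j\int_{\relint(\sigma)}\phi\,d\MA_\sigma(g_j)\\
&\leq\limsup_j\int_{\relint(\sigma)}\phi\,d\MA_\sigma(g_j)\leq\int_\sigma\phi\,d\MA_\sigma(f).
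\end{align*}
Multiplying by $m_\sigma$ and summing over $\sigma$ proves the claim.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $\sigma$ be a proper face of $\tau\in\Sigma$. If the convex function $f$ is differentiable at all points of a Borel set $\Omega\subset\sigma$, then $\MA_\tau(f)(\Omega)=0$.
\end{lem}

\begin{proof}
We have to show that the measurable set $G=\{df(\omega)|_{\LL_\tau}\mid\omega\in\Omega\}$ is null. By \S\ref{sub:real}, almost every $u\in\LL_\sigma^*$ is a subgradient of $f|_{\A_\sigma}$ at no more than one point. For such $u$, the fiber of $\LL_\tau^*\to\LL_\sigma^*$ over $u$ contains at most one point of $G$. The fibers have positive dimension, so $G$ is null by Fubini's theorem.
\end{proof}

\section{The canonical subset}\label{sec:canonical}

We now identify $p(S)$ with $S_X$ and derive the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:canonical}]
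We use the decomposition $\Sigma$ of $p(S)$ from \ref{art:sigma}. Evaluating Theorem \ref{thm:bounds} on $\Omega$ gives \textit{(ii)}. The sum in \textit{(ii)} is empty if $\sigma$ is maximal, and it vanishes by Lemma \ref{lem:boundary} if $f$ is differentiable at the points of $\Omega$. This gives \textit{(i)}. By Theorem \ref{thm:bounds}, the measure $\mu_f$ is supported in $p(S)$. Hence $\mu_f=\nu_f$ for differentiable $f$, and \textit{(iii)} follows from $\mu_{f_j}\to\mu_f$.

The polynomial $f_L$ has constant positive definite Hessian, so $\MA_\sigma(f_L)$ is a positive multiple of Lebesgue measure. Therefore $\mu_{f_L}=\nu_{f_L}=\sum r_\sigma\lambda_\sigma$, with $r_\sigma>0$ exactly for the essential faces. These include all maximal faces by Proposition \ref{prop:weights}. We conclude that $S_X=p(S)$, which completes both proofs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
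In view of $S_X=p(S)$ and Lemma \ref{lem:skeleton}, only surjectivity is left. Since $S_X$ is compact and $X(K)$ is dense in $\Xan$, it suffices to show that $\omega=\trop(y)$ lies in $\trop(S)$ for every $y\in Y(K)$. Let $\Ucal$ be a chart containing $\rho(y)$. As $\omega$ is rational, $U=\rho^{-1}(\Ucal_s)\cap\trop^{-1}(\omega)$ is a strictly affinoid domain of $E^\an$ with reduction $\Ucal_s\times T_s$. Its closed subspace $Y\cap U$ has dimension $d$. The reduction of $Y\cap U$ thus has dimension $d$ and is finite over $\Ucal_s\times T_s$ \cite[\S6.3]{BGR84}. Let $x\in Y\cap U$ reduce to the generic point of a $d$-dimensional component. Then $k(Z_x)$ and the $\tilde\chi^u(x)$ generate a field of transcendence degree $d$. So $x\in S$ and $\trop(x)=\omega$.
\end{proof}

Finally, we show that the hypothesis in Theorem \ref{thm:main}\textit{(i)} cannot be dropped.

\begin{ex}\label{ex:tate}
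Let $X=A$ be a Tate curve. Then $B=0$, the set $S$ consists of the Gauss norms, and $S_X$ is the circle $\R/\Lambda$. No vertex is essential, so the canonical measure has no atoms. Let $x_0\in S_X$ be any point, with lift $\omega_0\in\R$. Let $f$ agree with $f_L$ on $\omega_0+\Lambda$ and be affine in between. Then $f$ is convex and satisfies the cocycle rule. By Theorem \ref{thm:bounds}, the measure $\mu_f$ is concentrated at $x_0$, so $\mu_f=\deg(L)\,\delta_{x_0}$.

Now take any polytopal decomposition of $S_X$ and let $\sigma=\{x_0\}$ be one of its vertices. The measure $\MA_\sigma$ of any convex function is the unit mass. Formula \eqref{eq:main} would give $m_\sigma=0$ for the canonical metric and $m_\sigma=\deg(L)$ for $\metr_f$. So no decomposition and no choice of multiplicities make it true for all faces and all convex functions.

Here the real Monge--Amp\`ere measure is taken on the face, as in \cite[Theorem 6.2]{GS23}. Taking it on all of $N_\R$ does not save the general statement. For the subvariety $A\times\{0\}$ of $A\times A$ and a canonical metric, the right-hand side would then vanish on every face.
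\end{ex}

\end{document}
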